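\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Chat}{\widehat{\mathbb C}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\title{Tangent unit-vector fields on spherical polygons:\\ minimisers and the infimum Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider continuous maps from a convex geodesic polygon $O\subset S^2$ to $S^2$ which send each edge into its own great circle. Majumdar, Robbins and Zyskin asked for the infimum $\Ecal(H)$ of the Dirichlet energy in each homotopy class $H$, and computed it when $O$ is an octant. We treat every convex polygon. For a triangle of any shape we find $\Ecal(H)$ in closed form. In general we prove an exact formula involving finitely many constants: every class is minimised by attaching lunes at the vertices to one of finitely many harmonic maps. The main step is an a priori energy bound for nonconformal minimisers. We also characterise by linear inequalities the classes in which the infimum is attained, up to finitely many exceptions, and we prove a conjecture of the same authors on spelling lengths.
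\end{abstract}

\section{Statement of Results}

A map $S^2\to S^2$ of degree $d$ has Dirichlet energy at least $8\pi|d|$, twice the area it is obliged to cover, and rational maps and their conjugates achieve this bound. Majumdar, Robbins and Zyskin \cite{mrz} posed the corresponding problem on the polygons cut out of $S^2$ by great circles, and treated one polygon, the octant. Our subject is the general case.

Let $O=\{s\in S^2\mid n_i\cdot s\ge0,\ 1\le i\le f\}$, where $|n_i|=1$, be a polygon with $f\ge3$ edges $O_1,\dots,O_f$, numbered anticlockwise modulo $f$. Let $\Gamma_i$ be the great circle containing $O_i$, and let $v_i=O_i\cap O_{i+1}$. By convexity, no three of the $\Gamma_i$ are concurrent. We write $\Ccal_T(O,S^2)$ for the space of continuous maps $\nu:O\to S^2$ satisfying the \emph{tangent boundary conditions} $\nu(O_i)\subset\Gamma_i$. For a homotopy class $H$ in this space, put
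\[
E(\nu)=\int_O|\nu'|^2\,dA,\qquad \Ecal(H)=\inf_{\nu\in H\cap W^{1,2}}E(\nu).
\]
A \emph{minimiser} is a map in $H$ with energy $\Ecal(H)$. Conformal means holomorphic, with branch points allowed. The class of $-\nu$ is denoted by $-H$.

We recall the homotopy invariants (cf.\ \cite{mrz,poly}). For $\sigma\in\{\pm1\}^f$, the \emph{sector} $\Sigma_\sigma=\{s\mid\sigma_i\,n_i\cdot s>0\text{ for all }i\}$ may be empty; let $A_\sigma$ be its area. The algebraic degree of $\nu\in H$ is a function $d_H$ on $S^2$ with a constant value $d_\sigma$ on each nonempty sector. (The wrapping numbers of \cite{mrz} are $-d_\sigma$.) The jump of $d_H$ across an arc of $\Gamma_i$ is the signed number of times that $\nu|_{O_i}$ traverses the arc. Hence $d_H$ determines the boundary values up to homotopy, and then $H$ itself.

Let $\kappa_i=1$ if $\nu(v_i)=v_i$, and $\kappa_i=0$ if $\nu(v_i)=-v_i$. The description of the jumps shows that, for the four sectors around a point of $\Gamma_i\cap\Gamma_j$,
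\begin{equation}\label{alt}
\sum\sigma_i\sigma_jd_\sigma=
\begin{cases}\kappa_l&\text{if the point is }v_l,\\ \kappa_l-1&\text{if the point is }-v_l,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Let $d_0$ be the degree on $O$, and $d_0-m_i$ the degree on the sector adjoining $O$ along $O_i$. With $Y=\{i\mid\sigma_i=-1\}$, we have
\begin{equation}\label{virt}
d_\sigma=d_0-\sum_{i\in Y}m_i+\sum_{i,\,i+1\in Y}\kappa_i-\delta_{|Y|,f},
\end{equation}
because both sides satisfy \eqref{alt} and they agree on $O$ and its neighbours. We use \eqref{virt} to \emph{define} $d_\sigma$ when $\Sigma_\sigma$ is empty.

Consecutive circles $\Gamma_i,\Gamma_{i+1}$ divide $S^2$ into four lunes, the \emph{lunes at $v_i$}. For an integer combination $\beta$ of the indicator functions of these $4f$ lunes, set
\[
\|\beta\|=\min\Big\{\sum_L|c_L|\operatorname{area}(L)\ \Big|\ \beta=\sum_Lc_L1_L,\ c_L\in\mathbb Z\Big\}.
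\]
By \eqref{virt}, every difference $d_H-d_{H'}$ is such a combination. Call $H$ \emph{irreducible} if
\[
\Ecal(H)<\Ecal(H')+2\|d_H-d_{H'}\|\quad\text{for all }H'\ne H.
\]
Our first results hold for every $O$.

\begin{thm}\label{t1}
The set $\Gcal$ of irreducible classes is finite, and each of them contains a minimiser. For every $H$ there is $G\in\Gcal$ with $\Ecal(H)\ge\Ecal(G)+2\|d_H-d_G\|$.
\end{thm}

\begin{thm}\label{t2}
For all $H$ and $H'$, we have $\Ecal(H)\le\Ecal(H')+2\|d_H-d_{H'}\|$.
\end{thm}

\begin{cor}\label{c1}
There is a finite set $\Gcal$ of classes, depending only on $O$, such that
\begin{equation}\label{main}
\Ecal(H)=\min_{G\in\Gcal}\big(\Ecal(G)+2\|d_H-d_G\|\big)\quad\text{for every }H.
\end{equation}
\end{cor}

\begin{thm}\label{t3}
(i) If $m_i=\kappa_i=1$ for all $i$, then $H$ contains a conformal map if and only if $d_0=1$ or $d_0\ge f/2$. Any other class contains a conformal map if and only if all $2^f$ numbers \eqref{virt} are nonnegative.

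(ii) With finitely many exceptions, and none if $f=3$, a class $H$ contains a minimiser if and only if $H$ or $-H$ contains a conformal map.
\end{thm}

For triangles we can evaluate the minimum \eqref{main}. Write $\tau\sim\sigma$ if $\tau$ and $\sigma$ differ in exactly one place. Put $\sgn\sigma=\sigma_1\sigma_2\sigma_3$, $x_+=\max(x,0)$, and
\[
a_\sigma=\min_{\tau\sim\sigma}A_\tau,\qquad
\chi^\pm_\sigma=\tfrac12(1\pm\sgn\sigma),\qquad
\Delta^\pm_\sigma=\Big(\pm d_\sigma-\sum_{\tau\sim\sigma}(\pm d_\tau)_+-\chi_\sigma^\pm\Big)_+ .
\]

\begin{thm}\label{t4}
If $O$ is a triangle, then for every $H$,
\begin{equation}\label{tri}
\Ecal(H)=2\sum_\sigma A_\sigma|d_\sigma|+4\max_{\sigma,\pm}\,a_\sigma\Delta^\pm_\sigma.
\end{equation}
\end{thm}

For the octant, $A_\sigma=\pi/2$ and \eqref{tri} takes the form found in \cite{mrz}, with the term $\chi$ now fixed by the orientation of the sector. This corrects a case whose proof is omitted there. For edge signs $(+,+,+)$, kink numbers $(0,1,1)$ and trapped area $-\pi/2$, the nonzero degrees are $d_{-++}=-1$ and $d_{\pm--}=1$. The infimum is $3\pi$, whereas the formula in the arXiv version of \cite{mrz} gives $5\pi$.

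Theorem~\ref{t3}(i) was known for the octant \cite{refl}, where no sector is empty. The construction of conformal maps on other polygons was raised as a problem in \cite[Section~5]{rev}; Proposition~\ref{ric} describes all of them. Corollary~\ref{conj} strengthens the spelling-length inequality conjectured in \cite[Section~2.4]{mrz}.

Lower bounds are proved in Section~\ref{lb} and upper bounds in Section~\ref{ub}. The use of spellings and the insertion of lunes at vertices both come from \cite{mrz}. Section~\ref{ex} adapts ideas of Sacks and Uhlenbeck \cite{su} and Duzaar and Kuwert \cite{dk}. Section~\ref{sv} combines the Reich--Strebel formula \cite{rs} with an index comparison in the manner of Ejiri and Micallef \cite{em}; see also \cite{mss}. The Appendix is an argument of Milnor--Wood type \cite{wood,cw}.

\subsection{Nematic liquid crystals near a vertex}

A nematic liquid crystal with tangential anchoring, near a vertex of a convex polyhedron, is modelled by a unit-vector field on a cone $\{rs\mid0<r<R,\ s\in O\}$ which is tangent to the flat faces. Integration over spheres, and comparison with fields independent of $r$, show that the infimum of the one-constant energy in the class $H$ is $R\,\Ecal(H)$. Theorem~\ref{t4} evaluates this whenever three faces meet.

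When $f\ge4$, a class in $\Gcal$ may contain neither a conformal nor an anticonformal map. We bound the finitely many corresponding constants $\Ecal(G)$ but do not evaluate them. Section~\ref{eg} shows that such classes do occur, that their number is unbounded even among quadrilaterals, and that counting preimages as in \cite{mrz} cannot give their energies.

\section{Lower bound for $\Ecal(H)$}\label{lb}

Smooth maps are dense in $\Ccal_T(O,S^2)\cap W^{1,2}$, uniformly and in $W^{1,2}$. Indeed, the boundary conditions are linear in $\nu\in\mathbb R^3$. A partition of unity and a change of basis reduce the claim to scalar functions vanishing on at most one edge. We truncate and mollify these, and finally normalise.

Since $|\nu'|^2\ge2|\det\nu'|$, it follows that $\Ecal(H)\ge2\int|d_H|$. In particular, only finitely many classes have $\Ecal(H)$ below a given bound. A conformal or anticonformal map in $H$ takes almost every value exactly $|d_H|$ times, so it is a minimiser and has energy $2\int|d_H|$.

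\subsection{Irreducible classes}\label{ex}

\begin{prop}\label{exist}
Every irreducible class $H$ contains a minimiser.
\end{prop}

\begin{proof}
By the finiteness just noted, there is $\eta>0$ such that
\begin{equation}\label{gap}
\Ecal(H')+2\|d_H-d_{H'}\|\ge\Ecal(H)+\eta\quad\text{for all }H'\ne H.
\end{equation}
As $W^{1,4}$ embeds compactly in $C^0$, the functional $E_\epsilon(\nu)=\int(|\nu'|^2+\epsilon|\nu'|^4)$ has a minimiser $\nu_\epsilon\in H$. By density, $E_\epsilon(\nu_\epsilon)\to\Ecal(H)$ as $\epsilon\to0$.

Let $x\in O$, and consider small discs $B_r$ about $x$ which meet only edges containing $x$. Let $e(r)$ be the $E_\epsilon$-energy of $\nu_\epsilon$ on $B_r\cap O$. We claim that, for small $\epsilon$ and almost every $r$,
\begin{equation}\label{mor}
e(r)\le Cre'(r),
\end{equation}
with $C$ independent of $x,r,\epsilon$. Since $e$ is bounded, we may assume that $re'(r)$ is small. Then $\nu_\epsilon(O\cap\partial B_r)$ lies within $C(re'(r))^{1/2}$ of a point $q\in S^2$ which belongs to $\Gamma_i$ whenever $x\in O_i$. In polar coordinates on $B_r\cap O$, replace $\nu_\epsilon$ by the normalisation of $q+(\rho/r)(\nu_\epsilon(r,\theta)-q)$. The new map satisfies the boundary conditions, and its $E_\epsilon$-energy on $B_r\cap O$ is at most $Cre'(r)$. Let $H'$ be its class.

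The function $d_H-d_{H'}$ jumps only across circles $\Gamma_i$ with $x\in O_i$, so it is constant on each of the lunes at some vertex. Thus $\|d_H-d_{H'}\|=\int|d_H-d_{H'}|$, which is at most half the sum of the energies of the two maps on $B_r\cap O$. Therefore
\[
\Ecal(H')+2\|d_H-d_{H'}\|\le E(\nu_\epsilon)+2Cre'(r).
\]
By \eqref{gap}, $H'=H$, and minimality of $\nu_\epsilon$ gives \eqref{mor}.

Integrate \eqref{mor} successively about an interior point, its nearest boundary point and the nearest vertex. This gives $\int_{B_r\cap O}|\nu_\epsilon'|^2\le Cr^\alpha$ for all discs, with $\alpha>0$. By Morrey's lemma the $\nu_\epsilon$ are equicontinuous. A uniform subsequential limit lies in $H$ and has energy at most $\Ecal(H)$.
\end{proof}

\subsection{Second variation at a nonconformal minimiser}\label{sv}

In this subsection and the next, $\nu$ is a minimiser which is neither conformal nor anticonformal, and constants $C$ depend only on $O$. Fix a conformal identification of $O$ with the closed upper half-plane in $\Chat$, with one vertex at $\infty$. Across the open edge $O_i$, extend $\nu$ by reflection in $\Gamma_i$. The extension is continuous and weakly harmonic, hence real analytic.

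The Hopf differential $\Phi\,dz^2$, where $\Phi=\nu_z\cdot\nu_z$, is therefore holomorphic on $\Chat$ away from the vertices, and is real on the real axis. It is integrable, so its poles are at most simple. Such differentials form a real vector space of dimension $f-3$. If $\Phi\equiv0$, then $\nu$ is conformal or anticonformal, by analyticity. Hence $f\ge4$, and $\Phi$ has at most $f-4$ zeros. Let $Z_0$ be the set of vertices and zeros.

Away from $Z_0$, choose a local coordinate $w=x+iy$ in which $\Phi=1$. There are a function $u$ and an orthonormal tangent frame $e_1$, $e_2=\nu\times e_1$ with
\[
\nu_x=2\cosh u\,e_1,\qquad\nu_y=2\sinh u\,e_2.
\]
Put $\varpi=u_x\,dy-u_y\,dx$. The harmonic map equation and $\nu_{xy}=\nu_{yx}$ give
\begin{equation}\label{frame}
de_1=\varpi\,e_2-2\cosh u\,dx\,\nu,\qquad de_2=-\varpi\,e_1-2\sinh u\,dy\,\nu.
\end{equation}
The function $u$ is well defined and smooth on $\Chat-Z_0$, and $u(\bar z)=u(z)$. In any conformal coordinate, the Gauss equation and the energy density are
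\begin{equation}\label{sg}
\nabla^2u=-2|\Phi|\sinh2u,\qquad|\nu'|^2=4|\Phi|\cosh2u.
\end{equation}
On $O_i$, the vector $e_2$ equals $\pm n_i$ where $\Phi>0$, and is tangent to $\Gamma_i$ where $\Phi<0$. These signs refer to the half-plane coordinate.

A \emph{test disc} is a closed disc $B\subset\Chat-Z_0$ which lies in the open upper half-plane or is centred on the real axis. A \emph{test function} is a Lipschitz function $\psi$ on $B\cap O$ which vanishes near $\partial B$, and also on the real diameter if $\Phi>0$ there. Call $B$ \emph{unstable} if the conformally invariant integral
\[
Q(\psi)=\int_{B\cap O}\Big(\sech^2u\,\big(|\nabla\psi|^2-\psi^2|\nabla u|^2\big)-4|\Phi|\psi^2\Big)
\]
is negative for some test function, and \emph{stable} otherwise.

\begin{lem}\label{index}
There do not exist $f-2$ pairwise disjoint unstable test discs.
\end{lem}

\begin{proof}
Suppose there do. They yield an $(f-2)$-dimensional space of functions $\psi$ on which $Q$ is negative definite. By approximation, we may assume that each $\psi$ extends smoothly by reflection, as an odd function where $\Phi>0$ and an even function where $\Phi<0$. Then $\nu_t=\cos(t\psi)\nu+\sin(t\psi)e_2$ satisfies the boundary conditions. By \eqref{frame}, it pulls the metric of $S^2$ back to
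\[
\big(2\cosh u\cos(t\psi)\,dx-\sin(t\psi)\,\varpi\big)^2+\big(2\sinh u\,dy+t\,d\psi\big)^2.
\]
In the coordinate $w$, the coefficient of $t^2$ in $|\nu_t'|^2$ and the derivative at $t=0$ of the Hopf differential $\Phi_t$ are thus
\[
q=|\nabla\psi|^2+\psi^2|\nabla u|^2-4\psi^2\cosh^2u,\qquad
\dot\Phi=2i(\psi u_w\cosh u-\psi_w\sinh u).
\]

We now vary the domain as well. In the half-plane coordinate, put
\[
\mu=\overline{\dot\Phi}\big/\big(4|\Phi|\cosh^2u\big).
\]
This is smooth and compactly supported in $\Chat-Z_0$, and $\mu(\bar z)=\overline{\mu(z)}$. Let $X$ be its Cauchy transform plus a real affine function, so that $X_{\bar z}=\mu$ and $X$ is real on the real axis. We can make $X$ vanish at the $f-1$ finite vertices provided $\psi$ satisfies $f-3$ linear conditions. Choose $\psi\ne0$ which does.

For small $t$, the map $F_t=z+tX$ is a diffeomorphism preserving every edge, with Beltrami coefficient $\mu_t=t\mu/(1+tX_z)$. A change of variables gives
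\[
E(\nu_t\circ F_t^{-1})=\int_O\frac{(1+|\mu_t|^2)|\nu_t'|^2-8\re(\mu_t\Phi_t)}{1-|\mu_t|^2}.
\]
Since $\nu$ is a minimiser, the coefficient of $t^2$ is nonnegative:
\begin{equation}\label{second}
0\le\int_O\Big(q+2|\nu'|^2|\mu|^2-8\re(\mu\dot\Phi)+8\re(\Phi X_zX_{\bar z})\Big).
\end{equation}
To estimate the last term, let $W=\sqrt\Phi\,X$, which is defined up to sign. Then
\[
W_zW_{\bar z}=\Phi X_zX_{\bar z}+\tfrac14(\Phi'X^2)_{\bar z}.
\]
By Stokes' theorem, the last summand and $|W_z|^2-|W_{\bar z}|^2$ both have integral zero over $\mathbb C$. There are no boundary terms, because $X$ vanishes at the finite poles of $\Phi$, while $\Phi=O(|z|^{-3})$ and $X=O(|z|)$ at infinity. Symmetry and the Cauchy--Schwarz inequality give $\re\int_O\Phi X_zX_{\bar z}\le\int_O|\Phi||\mu|^2$.

Insert this into \eqref{second} and use the definition of $\mu$. In the coordinate $w$ the integrand becomes
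\[
q-|\dot\Phi|^2\sech^2u=\sech^2u\,|\nabla\psi|^2+\tanh u\,\nabla u\cdot\nabla(\psi^2)-4\psi^2\cosh^2u.
\]
Integrate the middle term by parts, using \eqref{sg} and the evenness of $u$. The result is $Q(\psi)\ge0$, a contradiction.
\end{proof}

The next lemma removes the requirement that test functions vanish on the real axis. Put $\gamma=\sech u\,|\nabla u|$.

\begin{lem}\label{cacc}
If $B$ is stable, then every Lipschitz function $\phi$ supported in the interior of $B$ satisfies
\begin{equation}\label{star}
\int\phi^2\gamma^2\le C_0\int\big(\sech^2u\,|\nabla\phi|^2+\phi^2|\Phi|\big),
\end{equation}
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
By symmetry it suffices to integrate over $B\cap O$. We can take $\psi=\phi$ unless $B$ has a real diameter on which $\Phi>0$. In that case $e_2$ has a constant value $n$ on the diameter. Put $a=n\cdot e_1$ and $b=n\cdot e_2$, so that $a=0$ and $b=1$ there. By \eqref{frame},
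\[
da=b\varpi+O(|\Phi|^{1/2}\cosh u),\qquad db=-a\varpi+O(|\Phi|^{1/2}\cosh u).
\]
Take $\psi=\phi(1-b)$, and let $\rho=\sech u\,|\nabla\phi|+|\phi||\Phi|^{1/2}$. Then
\[
0\le Q(\psi)\le\int\phi^2\gamma^2\big(a^2-(1-b)^2\big)+C\int(|\phi|\gamma\rho+\rho^2).
\]
On the other hand, identifying two-forms with densities,
\[
d(\tanh u)\wedge d(2a-ab)=\gamma^2\big(1+a^2-(1-b)^2\big)+O(\gamma|\Phi|^{1/2}).
\]
Multiply by $\phi^2$ and integrate. As $2a-ab$ vanishes on the diameter, Stokes' theorem bounds the absolute value of the left side by $C\int|\phi|\gamma\rho$. Hence $\int\phi^2\gamma^2\le C\int(|\phi|\gamma\rho+\rho^2)$, which implies \eqref{star}.
\end{proof}

\subsection{The energy of a nonconformal minimiser}

\begin{prop}\label{bound}
There is a constant $C$, depending only on $O$, such that $E(\nu)\le C$ for every minimiser $\nu$ which is neither conformal nor anticonformal.
\end{prop}

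\begin{proof}
Distances refer to the round metric on $\Chat$. The main task is to bound $I(\Chat-Z_0)$, where
\[
I(U)=\int_{U\cap\{|u|<1\}}|\nabla u|^2.
\]

\emph{Step 1. Stable discs.} For our fixed $\nu$, the radii of unstable discs are bounded below. Indeed, small discs near a point outside $Z_0$ are stable by Poincar\'e's inequality, and a sequence of test discs shrinking to a point of $Z_0$ has a disjoint subsequence.

Choose unstable discs successively, each disjoint from its predecessors and with radius at most twice the infimum then available. By Lemma~\ref{index} this stops after at most $f-3$ choices. Any unstable disc of radius $r$ meets a chosen disc of radius at most $2r$. Let $Z$ consist of $Z_0$, the chosen centres and their conjugates. Then $|Z|\le4f$, and a test disc of radius $r$ is stable if its centre is further than $3r$ from $Z$.

For $x\notin Z$, let $B_x$ be the disc about $x$ of radius $\operatorname{dist}(x,Z)/1000$. The concentric disc $5B_x$, or its mirror image, lies inside a stable test disc. So \eqref{star} holds on $5B_x$.

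There is also a stable disc of radius at least $1/C$ in the open upper half-plane. On it we have $4\int|\Phi|\psi^2\le\int|\nabla\psi|^2$. Since $\Phi$ lies in a fixed finite-dimensional space of meromorphic differentials, this bounds $\Phi$ globally. With \eqref{star}, we obtain
\begin{equation}\label{loc}
\int_{\Chat}|\Phi|\le C,\qquad\int_{4B_x}\gamma^2\le C,\qquad I(B_x)\le C.
\end{equation}

\emph{Step 2. A dichotomy.} The function $\ell=\log\cosh u\ge0$ satisfies
\begin{equation}\label{ell}
\nabla^2\ell=\gamma^2-4|\Phi|\sinh^2u.
\end{equation}
Let $M(x)$ be the mean of $\ell$ on $3B_x$, and let $V\ge0$ be the Green potential of $\gamma^2$ on $4B_x$. Then $\ell+V$ is nonnegative and superharmonic, so
\[
M(x)\le C\inf_{2B_x}(\ell+V).
\]
By \eqref{loc} and the integrability of the logarithm, both the mean of $V$ and $\int_1^2\max_{\partial(sB_x)}V\,ds$ are at most $C$. Consequently
\begin{equation}\label{har}
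M(x)\le C(1+M(x'))\quad\text{for }x'\in B_x,
\end{equation}
and there is a disc $D=sB_x$, with $1<s<2$, on whose boundary $|u|\ge M(x)/C-C$.

We claim that there is $M_0$, depending only on $O$, such that
\begin{equation}\label{wild}
I(B_x)\le C\int_{2B_x}|\Phi|\quad\text{whenever }M(x)>M_0.
\end{equation}
Let $p(t)=(1-|t|/N)_+$ and $h(t)=\sech^2t\,(p(t)^2-C_0p'(t)^2)$. Fix $N>1$ so large that $c=\frac12\int h>0$. Choose $M_0$ so that $|u|>N$ on $\partial D$. Taking $\phi=p(u)1_D$ in \eqref{star} gives
\[
\int_Dh(u)|\nabla u|^2\le C_0\int_D|\Phi|.
\]
The function $h-c1_{(-1,1)}$ has a primitive $h_1$ supported in $[-N,N]$. By \eqref{sg},
\[
\Big|\int_Dh(u)|\nabla u|^2-cI(D)\Big|=\Big|\int_Dh_1(u)\nabla^2u\Big|\le C\int_D|\Phi|.
\]
This proves \eqref{wild}.

\emph{Step 3. Annuli.} About each point of $Z$, take a stereographic coordinate $z=e^{t+i\theta}$ centred at that point. Fix a large $K=K(O)$. For an integer $j$, call the ring $j\le t\le j+1$ \emph{free} if $j\le-K$ and no point of $Z$ has $|t-j|\le K$. The free rings make up at most $C$ maximal annuli, some of infinite length. Only boundedly many rings with $j\le-K$ are not free. Hence the points which lie in no free ring about their nearest point of $Z$ are covered by at most $C$ discs $B_x$. By \eqref{loc}, it remains to bound $I$ on one maximal annulus.

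Each free ring, together with its two neighbours, is covered by boundedly many discs $B_x$. Call a free ring \emph{tame} if it contains a point with $M(x)\le M_0$. By \eqref{wild} and \eqref{loc}, the rings which are not tame contribute at most $C$ to $I$ in total.

On a tame ring and its neighbours, iteration of \eqref{har} gives $M\le C$. Testing \eqref{ell} against cutoff functions then bounds $\int|\Phi|\sinh^2u$. Thus, in the coordinates $(t,\theta)$, the $L^1$ norms of $u$, $\nabla^2u$ and $|\nu'|^2$ on these three rings are at most $C$. Write $u$ there as a harmonic function plus a Green potential. The gradient of the Green function with pole at $(t',\theta')$ has norm at most $C|t-t'|^{-1/2}$ in $L^2(d\theta)$, and this is integrable in $t$. By Minkowski's inequality, each tame ring therefore contains a circle on which
\begin{equation}\label{good}
\int(|\nabla u|^2+|\nu'|^2)\,d\theta\le C.
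\end{equation}

Let $\varphi=|z^2\Phi|$, so that $u_{tt}+u_{\theta\theta}=-2\varphi\sinh2u$. If the annulus encloses $N_0$ zeros and $N_\infty$ poles of $\Phi$, then
\[
\partial_t\log\varphi=2+N_0-N_\infty+O(fe^{-K}).
\]
For large $K$ the annulus encloses at most one vertex, so $\varphi_t\ge\varphi/2$. It follows that
\[
\frac{d}{dt}\int\big(u_t^2-u_\theta^2+2\varphi\cosh2u\big)\,d\theta
=\int2\varphi_t\cosh2u\,d\theta\ge\frac14\int|\nu'|^2\,d\theta.
\]
So the energy between any two circles satisfying \eqref{good} is at most $C$.

Let $k$ be the nonnegative convex function with $k(0)=k'(0)=0$ and $k''=1_{(-1,1)}$. Then $|k'|\le1$, and
\begin{equation}\label{kk}
\nabla^2k(u)=1_{\{|u|<1\}}|\nabla u|^2-2|\Phi|k'(u)\sinh2u.
\end{equation}
Integrating between the two circles bounds $I$ there by $C$. Each single ring also has $I\le C$. Hence the tame rings contribute at most $C$ in total, and $I(\Chat-Z_0)\le C$.

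\emph{Step 4. Conclusion.} About each point of $Z_0$, the circular mean of $k(u)$ is a nonnegative function of $t$. Its derivative therefore has lower limit at most $0$ as $t\to-\infty$. Integrate \eqref{kk} outside small discs, and shrink them along sequences realising these lower limits. We obtain
\[
\int2|\Phi|k'(u)\sinh2u\le I(\Chat-Z_0)\le C.
\]
Since $\cosh2u\le C(1+k'(u)\sinh2u)$, the result follows from \eqref{sg} and \eqref{loc}.
\end{proof}

\subsection{Conformal maps}

Use a stereographic coordinate on $S^2$ centred at an interior point of $O$. Let $\zeta$ map the upper half-plane conformally onto $O$, now with $\zeta(\infty)$ inside an edge. Let $\zeta(x_i)=v_i$, and let $\pi\alpha_i\in(0,\pi)$ be the angle at $v_i$. Given a conformal map $\nu$ other than the identity, put $g=\nu\circ\zeta$ and
\begin{equation}\label{R}
R=\frac{\zeta'}{\zeta-g}-\frac{\zeta''}{2\zeta'}+\frac12\sum_i\frac{\alpha_i-1}{z-x_i}.
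\end{equation}

\begin{prop}\label{ric}
Formula \eqref{R} is a bijection from the conformal maps in $\Ccal_T(O,S^2)$ which do not fix $\zeta(\infty)$ onto the real rational functions with
\begin{equation}\label{inf}
R(z)=\frac{\operatorname{area}(O)}{2\pi z}+O(z^{-2})\quad\text{as }z\to\infty.
\end{equation}
The poles of $R$ in the closed upper half-plane correspond to the fixed points of $\nu$. A simple pole has residue $1/(1-\lambda)$, or $\alpha_i/(1-\lambda)$ at $x_i$, where $\lambda$ is the derivative of $\nu$ at the fixed point.
\end{prop}

\begin{proof}
The function $R$ is unchanged when one M\"obius transformation is applied to both $\zeta$ and $g$; it suffices to check affine maps and inversion. Moving $\Gamma_i$ to the real line, we see that the boundary condition on the open edge $O_i$ says exactly that $R$ is real there. So $R$ extends by reflection.

Next rotate $v_i$ to $0$, and take $x_i=0$. Then $\zeta$ is $z^{\alpha_i}$ times a nonvanishing holomorphic function. The quotient $g/\zeta$ is real on both sides of $0$ and extends by reflection. If $g\to0$, then $g/\zeta=o(|z|^{-1})$, so it is holomorphic at $0$. If $g\to\infty$, it has a pole. Near $0$,
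\[
R=\frac{\zeta'/\zeta}{1-g/\zeta}+\text{a holomorphic function}.
\]
Thus $R$ is meromorphic at $x_i$, with a pole exactly when $\nu(v_i)=v_i$. It follows that $R$ is rational, and its poles and residues are as stated. At infinity, $zR\to1+\frac12\sum(\alpha_i-1)$, which gives \eqref{inf} by Girard's formula.

Conversely, given $R$, solve \eqref{R} for $g$. The same local descriptions show that $g$ is continuous on the closed half-plane, satisfies the boundary conditions, and differs from $\zeta$ at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(i)]
A conformal map other than the identity moves some point inside an edge, so Proposition~\ref{ric} applies. Write $R$ in lowest terms and perturb the roots of its denominator, keeping it real and leaving one root at each $x_i$ which is a pole. By the local descriptions above, $\nu$ changes continuously in the uniform norm. We may therefore assume that all poles are simple.

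Let $J$ be the number of interior fixed points. Let $N_i^+$ and $N_i^-$ count the fixed points inside $O_i$ with $\lambda>1$ and $\lambda<1$ respectively. Put $t_i=1$ if $v_i$ is fixed with $\lambda>1$, and $t_i=0$ otherwise. We claim that
\begin{equation}\label{count}
m_i=t_{i-1}+t_i+N_i^+-N_i^-,\qquad d_0=J+\sum_i(N_i^++t_i).
\end{equation}
Compare $\nu$ with the map $s\mapsto(1-\epsilon)s$, which sends $O$ into its interior. By homotopy invariance, they have $d_0$ coincidences, counted with multiplicity. For small $\epsilon$ these lie near the fixed points $s_0$ of $\nu$, and satisfy $s=s_0-\epsilon s_0/(\lambda-1)+o(\epsilon)$. At a boundary point the vector $-s_0$ points strictly into $O$. By Rouch\'e's theorem, each interior fixed point contributes one coincidence, while a boundary fixed point contributes one if $\lambda>1$ and none otherwise.

Similarly, $m_i$ is the signed number of coincidences of $\nu|_{O_i}$ with the retraction of $O_i$ onto a slightly shorter interior arc. A fixed point inside the edge contributes $\sgn(\lambda-1)$, and the ends contribute $t_{i-1}$ and $t_i$. This proves \eqref{count}.

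The poles and the signs of the real residues can be prescribed freely, except that by \eqref{inf} there must be a nonreal pole or a positive residue. By \eqref{count}, this condition reads
\[
1\le J+\sum_i(N_i^-+\kappa_i-t_i)=d_0-\sum_im_i+\sum_i\kappa_i,
\]
that is, $d_{-\cdots-}\ge0$. Hence $H$ contains a conformal map other than the identity if and only if $d_{-\cdots-}\ge0$ and $d_0\ge T$, where
\[
T=\min_{t_i\in\{0,\kappa_i\}}\ \sum_i\big(t_i+(m_i-t_{i-1}-t_i)_+\big).
\]

If $m_i=\kappa_i=1$ for all $i$, then $T=\lceil f/2\rceil$ and $d_{-\cdots-}=d_0-1$. The identity supplies the case $d_0=1$.

Otherwise, either some $\kappa_j=0$, which removes a variable, or some $m_j\ne1$, which makes one term affine on $[0,1]^f$. The cycle of constraints is then broken, so the constraint matrix of the linear relaxation is part of the incidence matrix of a path, and is totally unimodular. Linear programming duality gives
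\[
T=\max_{Y\subset\{1,\dots,f\}}\Big(\sum_{i\in Y}m_i-\sum_{i,\,i+1\in Y}\kappa_i\Big).
\]
Comparison with \eqref{virt} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{t1} and \ref{t3}(ii)}

By Proposition~\ref{bound}, only finitely many classes contain a minimiser which is neither conformal nor anticonformal. We saw in Section~\ref{sv} that there are none if $f=3$. This proves Theorem~\ref{t3}(ii).

In view of Proposition~\ref{exist} and the symmetry $H\mapsto-H$, the set $\Gcal$ is finite provided that only finitely many irreducible classes contain conformal maps. For a class containing a conformal map, Theorem~\ref{t3}(i) shows that the integer vector
\[
\Big(|m_1|,\dots,|m_f|,\ f+d_0-\sum_i(m_i)_+\Big)
\]
is nonnegative. Among infinitely many such classes, Dickson's lemma provides two, $H\ne H'$, which have the same $\kappa_i$ and the same signs of the $m_i$, and for which the vector of $H$ dominates that of $H'$. By \eqref{virt}, $d_H-d_{H'}$ is then a sum of indicator functions of hemispheres bounded by the $\Gamma_i$. Each hemisphere consists of two lunes, so
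\[
\Ecal(H)-\Ecal(H')=2\int(d_H-d_{H'})=2\|d_H-d_{H'}\|.
\]
Thus $H$ is not irreducible, and $\Gcal$ is finite.

Finally, if a class $H$ is not irreducible, then $\Ecal(H)\ge\Ecal(H')+2\|d_H-d_{H'}\|$ for some $H'\ne H$. Passing to $H'$ lowers $\Ecal$ by at least twice the least area of a lune. After finitely many steps we reach an irreducible class, and the triangle inequality for $\|\cdot\|$ completes the proof of Theorem~\ref{t1}. \qed

\subsection{Triangles and spellings}\label{trilb}

The following is proved in the Appendix.

\begin{prop}\label{spell}
In the free group on $A,B,C$, let $(W,\chi)$ be $(ABC,1)$ or $(CBA,0)$. Suppose that $A^iB^jC^k$, with $i,j,k\in\mathbb Z$, is a product of conjugates of $A^{\pm1},B^{\pm1},C^{\pm1},W^{\pm1}$. If the exponents of the $W$-factors sum to $d$, and $N$ factors are conjugates of $A^{-1}$, $B^{-1}$ or $C^{-1}$, then $N\ge d-\chi$.
\end{prop}

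The \emph{spelling length} $\Lambda(g)$ is the least number of conjugates of generators and inverse generators whose product is $g$. Write $\langle g\rangle$ for the conjugacy class of $g$. The next inequality was conjectured in \cite{mrz} without the term $+p$, and proved there with $-p$ in its place.

\begin{cor}\label{conj}
If $g\in\langle A^iB^jC^k\rangle\langle CBA\rangle^p\langle(CBA)^{-1}\rangle^n$, then $\Lambda(g)\ge i+j+k-n+p$.
\end{cor}

\begin{proof}
A spelling of $g$ with $N$ inverse generators has length $i+j+k-3(n-p)+2N$. Proposition~\ref{spell} gives $N\ge n-p$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t4}]
Let $\nu\in H$ be smooth. In each sector choose a regular value $s_\tau$ with the fewest preimages. Their number is $|d_\tau|+2r_\tau$ with $r_\tau\ge0$, and $(d_\tau)_++r_\tau$ of them are positively oriented. By the area formula,
\begin{equation}\label{area}
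E(\nu)\ge2\sum_\tau A_\tau|d_\tau|+4\sum_\tau A_\tau r_\tau.
\end{equation}

Fix $\sigma$, and puncture the sphere at $s_\sigma$ and at the three points $s_\tau$ with $\tau\sim\sigma$. The closures of the other four sectors form a contractible set containing all the points $\pm v_i$. Collapsing it shows that the fundamental group is free on the sides $A,B,C$ of $\Sigma_\sigma$ lying on $\Gamma_1,\Gamma_2,\Gamma_3$, oriented with $\Sigma_\sigma$ on the left.

Each $\Gamma_i$ lies in the collapsed set except for the corresponding side. So the boundary loop of $\nu$ has the form $A^iB^jC^k$. Positive loops about the three $s_\tau$ are conjugate to $A^{-1},B^{-1},C^{-1}$. A positive loop about $s_\sigma$ is conjugate to $ABC$ if $\sgn\sigma=1$, and to $CBA$ otherwise.

The boundary loop is a product of conjugates of these loops and their inverses, with one factor for each preimage of a puncture. Proposition~\ref{spell} gives
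\[
\sum_{\tau\sim\sigma}\big((d_\tau)_++r_\tau\big)\ge d_\sigma-\chi_\sigma^+.
\]
Hence $\sum_{\tau\sim\sigma}r_\tau\ge\Delta_\sigma^+$. The same argument for $-\nu$ and $-\sigma$ gives $\sum_{\tau\sim\sigma}r_\tau\ge\Delta_\sigma^-$. Now apply \eqref{area}.
\end{proof}

\section{Upper bound for $\Ecal(H)$}\label{ub}

\subsection{An example}\label{eg}

Let $O$ be the radial projection of the rectangle $\{(x,y,1)\mid|x|\le\epsilon,\ |y|\le\epsilon^2\}$. For an integer $m\ge1$, let $\theta(x)$ increase linearly from $-\arctan\epsilon$ to $\arctan\epsilon+m\pi$. The normalisation of
\[
(\sin\theta(x),\ y\cos\theta(x),\ \cos\theta(x))
\]
satisfies tangent boundary conditions and has energy $O(m^2\epsilon)$. Its degree is positive at $(0,0,1)$ and negative at $(0,0,-1)$, and the two absolute values sum to $m+1$. The resulting classes are therefore distinct, and contain no conformal or anticonformal maps.

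For small $\epsilon$, every lune has area close to $\pi$. So these classes are irreducible for $m\le c\,\epsilon^{-1/2}$, with $c>0$ an absolute constant, and they contain minimisers. Thus neither $|\Gcal|$ nor the number of exceptions in Theorem~\ref{t3}(ii) is bounded in terms of $f$. These minimisers satisfy $E(\nu)>2\int|\det\nu'|$, so no lower bound obtained by counting preimages is sharp in their classes.

\subsection{Insertion of lunes and proof of Theorem~\ref{t2}}

At arbitrarily small cost in energy, we can make a map smooth and equal to its vertex value $q=\pm v_i$ near $v_i$, without changing its class. Identify a neighbourhood of $v_i$ conformally with a half-infinite strip.

Let $L$ be any lune at $v_i$, and let $\sigma_i,\sigma_{i+1}$ be the signs of $n_i\cdot s$, $n_{i+1}\cdot s$ on $L$. There is a conformal or anticonformal bijection from the whole strip onto $L$ which respects the boundary conditions, tends to $-q$ at the vertex end, and tends to $q$ at the other end. Its energy is $2\operatorname{area}(L)$, and it converges exponentially at both ends. Cut it off near the ends and translate it far into the half-strip. We obtain a new map in $\Ccal_T(O,S^2)$, at a cost arbitrarily close to $2\operatorname{area}(L)$.

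This insertion reverses the vertex value. By \eqref{alt}, it adds $+\sigma_i\sigma_{i+1}1_L$ to the degree if $q=-v_i$, and $-\sigma_i\sigma_{i+1}1_L$ if $q=v_i$.

Now write $d_H-d_{H'}$ as a sum of terms $\pm\sigma_i\sigma_{i+1}1_L$ with total area $\|d_H-d_{H'}\|$. Lunes at other vertices do not contribute to the alternating sum \eqref{alt} at $v_i$. So among the terms at $v_i$, the number of plus signs minus the number of minus signs is $\kappa_i(H)-\kappa_i(H')$. These terms can therefore be ordered with alternating signs, starting with the sign required by $\kappa_i(H')$. Insert them one by one into a nearly minimising map of $H'$. The result has degree $d_H$, and so lies in $H$. \qed

\subsection{Proof of Theorem~\ref{t4}}

It remains to prove the upper bound. For each $\sigma$, the Riemann mapping theorem gives a conformal or anticonformal homeomorphism $O\to\overline{\Sigma}_\sigma$ taking each $O_i$ into $\Gamma_i$. Its degree is $(\sgn\sigma)1_{\Sigma_\sigma}$. By Theorem~\ref{t2},
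\begin{equation}\label{base}
\Ecal(H)\le2A_\sigma+2\|d_H-(\sgn\sigma)1_{\Sigma_\sigma}\|.
\end{equation}

Regard the sectors as the vertices of a cube, whose edges are the lunes. Place $|d_\sigma|$ unit charges at $\sigma$, with total charge $(\sgn\sigma)d_\sigma$. By \eqref{alt}, two opposite faces carry charges $0$ and $1$, in some order. A pair of opposite charges at adjacent vertices accounts for a term $\pm1_L$ in $d_H$. So if all charges but one can be paired in this way, \eqref{base} gives $\Ecal(H)\le2\sum A_\sigma|d_\sigma|$. Adding two opposite charges at $\tau$ beforehand raises this bound by $4A_\tau$.

\medskip
\noindent\emph{Case 1. On each of two opposite faces, the nonzero degrees have a common sign.} On each of these faces, positive and negative charges occupy different diagonals. Every positive charge is thus adjacent to every negative one, and the pairing exists without additions.

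\medskip
\noindent\emph{Case 2. All other classes.} The jumps of $d_H$ across the arcs of one circle differ by at most one, so they are all nonnegative or all nonpositive. We can therefore label the vertices of the cube by the subsets of $\{1,2,3\}$ so that the degrees $x_\emptyset,x_i,x_{ij},x_{123}$ do not increase as the subset grows. Let $\sigma$ be the sector labelled $\emptyset$, and put $\chi=\chi^+_\sigma$. The face charges give
\begin{equation}\label{face}
\chi-1\le x_\emptyset-x_i-x_j+x_{ij}\le\chi.
\end{equation}

If some $x_{ij}>0$ and some $x_k<0$, we are in Case 1. Replacing $H$ by $-H$ preserves both sides of \eqref{tri}, and replaces $x_Y$ by $-x_{Y^c}$. So we may assume that all $x_{ij}\le0$. Also $x_\emptyset>0$, as we are not in Case 1. Put
\[
K=x_\emptyset-\sum_i(x_i)_+.
\]
We may assume that $K\ge\chi-1$. If at most one $x_i$ is positive, this follows from monotonicity, and if exactly two are, it follows from \eqref{face}. If all three are positive, then $-H$ also satisfies our assumptions. The values of $K$ for $H$ and $-H$ sum to $2\chi-1$, and we choose the class with the larger value.

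Let $\Delta=(K-\chi)_+=\Delta^+_\sigma$. Number the neighbours of $\emptyset$ so that vertex $1$ has area $a_\sigma$, and add $\Delta$ pairs of opposite charges there. Pair as many charges at $\emptyset$ as possible with opposite charges at its neighbours. Since $K-\Delta\in\{\chi-1,\chi\}$, at most one of these charges is left over, and it is positive.

The remaining charges form two groups of opposite sign. The first has $-x_{123}$ charges at $123$, has $(-x_i)_+$ at each $i$, and has a further $\Delta$ at $1$. The second has $-x_{ij}$ charges at each $ij$. A nonempty subset of the first group is adjacent to the whole second group unless it lies at a single vertex $i$. In that case it has at least as many neighbours as elements. Indeed, $(-x_i)_+\le-x_{ij}$ by monotonicity, and if $\Delta>0$, then \eqref{face} gives
\[
\Delta+(-x_1)_+\le x_\emptyset-x_1-x_2-\chi\le-x_{12}.
\]
By the deficiency form of Hall's theorem, some pairing exhausts the smaller group. The total charge on the cube is $1$, so exactly one charge is left unpaired overall. Hence $\Ecal(H)\le2\sum_\tau A_\tau|d_\tau|+4a_\sigma\Delta^+_\sigma$. Together with Section~\ref{trilb}, this proves \eqref{tri}. \qed

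\appendix
\section{Proof of Proposition~\ref{spell}}

Consider the parabolic transformations $P(x)=x+2$, $Q(x)=x/(1-2x)$ and $R=(PQ)^{-1}$ of the real projective line. They fix $\infty$, $0$ and $1$ respectively, and move all other points in the positive direction. Identify the universal cover with $\mathbb R$, with deck transformation $S(x)=x+1$. Let $a<b<c<a+1$ be lifts of $\infty,0,1$.

Lift $P,Q,R$ so that they fix $a,b,c$ respectively. Following the point $c$ shows that $PQR=S$. Every conjugate $U$ of $P$, $Q$ or $R$ has a fixed point and satisfies $x\le U(x)<x+1$. Moreover, for all integers $i,j,k$,
\[
R^iQ^jP^k(a)<R^i(b)<c<a+1,\qquad P^iQ^jR^k(c)<P^i(b+1)<a+2<c+2.
\]

Represent $(A,B,C)$ by $(R,Q,P)$ if $W=CBA$, and by $(P,Q,R)$ if $W=ABC$. In both cases $W$ acts as the central element $S$, and $g=A^iB^jC^k$ satisfies
\begin{equation}\label{rot}
g(x_0)<x_0+1+\chi\quad\text{for some }x_0.
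\end{equation}
By hypothesis $g=S^dh$, where $h$ is a product of conjugates of generators and of $N$ conjugates of inverse generators.

If $N=0$, then $h(x_0)\ge x_0$, so \eqref{rot} gives $d\le\chi$.

If $N\ge1$, permute the factors of $h$ cyclically so that a conjugate of an inverse generator acts first, and evaluate at one of its fixed points. This point moves backwards by at most $N-1$. So the translation number of $h$ is at least $1-N$. By \eqref{rot}, the translation number of $g$ is at most $1+\chi$. Hence $d+1-N\le1+\chi$, as required. \qed

\end{document}
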